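\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2.}}

\begin{document}

\title[Symmetry and symmetry breaking for an obstacle problem]{Symmetry and symmetry breaking for the Serrin-type overdetermined obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N25, 35R35, 35J86, 35B06.}
\keywords{Obstacle problem, Serrin-type problem, continuous Steiner symmetrization, Bernoulli problem, symmetry breaking.}

\begin{abstract}
We study the obstacle problem with a radial obstacle $\psi$ and the additional boundary condition $|\nabla u|=\lambda$. We prove radial symmetry for all $\lambda$ up to an explicit threshold $\lambda_*(\psi)$, for continuous obstacles and arbitrary bounded domains. The threshold is infinite exactly when the support $K$ of $\psi^+$ is connected. Conversely, in every dimension and for every disconnected $K$, we construct a smooth obstacle and non-radial solutions in analytic domains containing the origin. The construction shows that the threshold is optimal. These results extend the symmetry theorem of De Nitti and Sakaguchi, and show that its statement needs an additional hypothesis.
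\end{abstract}

\maketitle

\section{Overdetermined problems with a radial obstacle}

This paper asks when a constant Neumann condition forces the solution of an obstacle problem to inherit the radial symmetry of the obstacle. We first give a sufficient condition, and then show that it is sharp.

\subsection{Symmetry}

Let $N\ge2$, let $B_r(x)$ denote the open ball of center $x$ and radius $r$, and let $B_r=B_r(0)$. Throughout, the obstacle $\psi\in C(\R^N)$ is radial, and
\[
K:=\overline{\{\psi>0\}}\quad\text{is compact and non-empty.}
\]
We use the same symbol for a radial function and its profile. Given a bounded domain $\Omega\supset K$, consider
\begin{equation}\label{op}
\begin{cases}
\min\{-\Delta u,\,u-\psi\}=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This means that $u\in C(\overline\Omega)$ vanishes on $\partial\Omega$, is superharmonic in $\Omega$, lies above $\psi$, and is harmonic in $\{u>\psi\}$. Then $u>0$ in $\Omega$ and $u$ is harmonic in $\Omega\setminus K$. We extend $u$ by zero. Since $\partial\Omega$ is not assumed regular, we impose the Neumann condition, with a constant $\lambda>0$, in the form
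\begin{equation}\label{neu}
\limsup_{\Omega\ni x\to\partial\Omega}|\nabla u(x)|\le\lambda,\qquad
\liminf_{\tau\to0^+}\frac1\tau\int_{\{0<u<\tau\}}\big||\nabla u|^2-\lambda^2\big|\dd x=0 .
\end{equation}
This holds whenever $|\nabla u(x)|\to\lambda$ as $x\to\partial\Omega$, because $\int_{\{0<u<\tau\}}|\nabla u|^2$ is proportional to $\tau$ for small $\tau$. In particular, it holds if $\partial\Omega$ is $C^1$, $u\in C^1(\overline\Omega)$ and $\partial_\nu u=-\lambda$.

Let $\widehat K=\{r_1\le|x|\le r_2\}$ be the smallest closed shell (a ball if $r_1=0$) containing $K$, and let
\[
\mathcal G:=\{s\in(r_1,r_2):\partial B_s\cap K=\emptyset\}.
\]
Thus $K$ is connected if and only if $\mathcal G=\emptyset$. Fix $\Phi$ with $\Phi'(r)=r^{1-N}$ and set
\[
h_s(x):=s^{N-1}\big|\Phi(|x|)-\Phi(s)\big| .
\]
This function is harmonic off $\partial B_s\cup\{0\}$, vanishes on $\partial B_s$ with slope $1$, and is $+\infty$ at the origin. For $s\in\mathcal G$, define
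\[
\Lambda_-(s):=\max_{K\cap B_s}\frac{\psi}{h_s},\qquad
\Lambda_+(s):=\max_{K\setminus B_s}\frac{\psi}{h_s},\qquad
\Lambda(s):=\max\{\Lambda_-(s),\Lambda_+(s)\}.
\]
We define $\Lambda_-(s)$ for $s>r_2$ by the same formula. These functions are continuous and, on each interval where they are defined,
\begin{equation}\label{mono}
s^{N-1}\Lambda_-(s)\text{ is strictly decreasing},\qquad s^{N-1}\Lambda_+(s)\text{ is strictly increasing}.
\end{equation}
Finally, let
\[
\lambda_*:=\inf_{\mathcal G}\Lambda\quad(\inf\emptyset=+\infty),\qquad \lambda^*:=\lim_{s\to r_2^+}\Lambda_-(s).
\]
By the comparison principle, the solution of \eqref{op} in $B_R$ equals $\Lambda_-(R)h_R$ near $\partial B_R$. Hence some ball $B_R$ solves \eqref{op}--\eqref{neu} exactly when $\lambda<\lambda^*$.

\begin{theorem}[Symmetry in arbitrary domains]\label{th1}
Let $u$ satisfy \eqref{op}--\eqref{neu} in a bounded domain $\Omega\supset K$. Suppose that $\lambda\le\lambda_*$ or that $\widehat K\subset\Omega$; both conditions are automatic if $K$ is connected. Then $u$ is radial, and $\Omega$ is a ball or a spherical shell centered at the origin. In particular, $\Omega$ is a ball if $0\in\Omega$.
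\end{theorem}

This analogue of Serrin's problem \cite{Se} was introduced by De Nitti and Sakaguchi. Their result \cite[Theorem 1.1]{DNS} states that $\Omega$ is a ball if $\psi$ is $C^2$, $\partial\Omega$ is $C^1$, $u\in C^{1,1}(\Omega)\cap C^1(\overline\Omega)$, $\partial_\nu u$ is constant and $0\in\Omega$. In Step 1 of their proof, $K$ is taken to lie in the largest ball centered at the origin and contained in $\Omega$. This amounts to the further hypothesis $\overline{B_{r_2}}\subset\Omega$, which does not follow from the others, since $\Omega$ may have holes where $\psi\le0$. Theorem \ref{th1} contains the result proved under that hypothesis. It also removes the regularity assumptions and the condition $0\in\Omega$, and it allows holes a priori.

The proof excludes holes in $\widehat K$ by a radial comparison, as in \cite{DNS}. It then uses Brock's continuous Steiner symmetrization \cite{B1}. The idea of combining this tool with a truncation near the boundary is due to Brock \cite{B2} and to Cao, Wei and Zhan \cite{CWZ}, who treat equations without obstacles. For ring-shaped domains see also Reichel \cite{Re}, and for Neumann conditions in the limit sense see Vogel \cite{Vo}.

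\subsection{Symmetry breaking}

Our second result produces holes just above the threshold.

\begin{theorem}[Non-radial solutions]\label{th2}
Let $s_*\in\mathcal G$ be a strict local minimum point of $\Lambda$ such that
\begin{equation}\label{bal}
\Lambda_-(s_*)=\Lambda_+(s_*)=:\lambda_0<\lambda^* .
\end{equation}
Then, for every $\lambda>\lambda_0$ close enough to $\lambda_0$, there is a bounded non-radial domain $\Omega\supset K\cup\{0\}$ with real-analytic boundary in which the solution of \eqref{op} satisfies $\partial_\nu u=-\lambda$ on $\partial\Omega$.
\end{theorem}

\begin{theorem}[Characterization of the supports and optimality of the threshold]\label{th3}
Let $K\subset\R^N$ be the closure of a non-empty, bounded, rotation-invariant open set.
\begin{enumerate}
\item[(i)] All solutions of \eqref{op}--\eqref{neu} are radial, for all $\lambda$ and all radial obstacles with $\overline{\{\psi>0\}}=K$, if and only if $K$ is connected. If $K$ is disconnected, some such obstacle of class $C^\infty$ satisfies the hypotheses of Theorem \ref{th2}.
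\item[(ii)] If $K$ is disconnected and has finitely many components, this obstacle can be chosen with $\lambda_0=\lambda_*$. Symmetry then holds for every $\lambda\le\lambda_*$ and fails for every $\lambda>\lambda_*$ close to $\lambda_*$.
\end{enumerate}
\end{theorem}

For a smooth obstacle, the solutions in Theorem \ref{th2} belong to $C^{1,1}(\Omega)\cap C^1(\overline\Omega)$ by the standard regularity theory. They are therefore counterexamples, in every dimension, to \cite[Theorems 1.1 and 1.2]{DNS} as stated there. A valid form of the stability estimate is given in Remark \ref{stab}. We do not claim that $\lambda_*$ is the exact threshold for every obstacle, and we do not describe the solutions for $\lambda$ far above $\lambda_*$.

The domains in Theorem \ref{th2} consist of an inner and an outer region, separated by a thin hole near $\partial B_{s_*}$ and joined near one pole. We obtain them from a singular perturbation and Amann's three-solutions argument \cite{Am}. Non-minimizing solutions of Bernoulli-type problems were built by singular perturbation and the mountain pass theorem by Jerison and Perera \cite{JP} and, within a class of monotone axially symmetric functions, by Liu, Wang and Wei \cite{LWW}. To pass to the limit, we prove that Modica's $P$-function \cite{Mo} is equicontinuous off the axis. Here we use the angle of the gradient, as in \cite{HN}, and a logarithmic cut-off, as in \cite{GG}.

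\subsection*{Outline}
Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, in this order. Replacing $\psi$ by $\psi^+$ does not change \eqref{op}, so from now on $\psi\ge0$. We write $M:=\max\psi$.

\section{Proof of Theorem \ref{th1}}\label{s2}

Let $v\in H^1(\R^N)\cap C(\R^N)$ be non-negative and supported in $B_R$. Let $v^t$, $t\ge0$, be its continuous Steiner symmetrization with respect to a hyperplane through the origin. We use the following results of \cite{B1}; see also \cite[Section 2]{CWZ}.
\begin{enumerate}
\item[(S1)] $v^t$ is continuous, supported in $B_R$ and equimeasurable with $v$, and $\|\nabla v^t\|_2\le\|\nabla v\|_2$.
\item[(S2)] The map $v\mapsto v^t$ preserves order and fixes radially non-increasing functions. Moreover, $F(v)^t=F(v^t)$ for continuous non-decreasing $F$ with $F(0)=0$.
\item[(S3)] If $v$ is Lipschitz, then $|v^t-v|\le R\operatorname{Lip}(v)\,t$.
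\item[(S4)] (\cite[Theorems 6.1 and 6.2]{B1}.) Suppose that $v$ is $C^1$ in $W=\{0<v<\max v\}$ and that $\|\nabla v\|_2^2-\|\nabla v^t\|_2^2=o(t)$ for every hyperplane. Then $W\cap\{\nabla v\ne0\}$ is a union of open shells, on each of which $v$ is a strictly decreasing function of the distance from the center of that shell.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th1}]
\step{1}{If $\lambda\le\lambda_*$, then $\widehat K\subset\Omega$}
Suppose that $\widehat K\not\subset\Omega$. Then $S=\{|x|:x\in\widehat K\setminus\Omega\}$ is a non-empty compact subset of $\mathcal G$. Let $s=\max S$, and choose $r>0$ with $\psi(r)=\Lambda(s)h_s(r)>0$. Put $s'=s$ if $r>s$, and $s'=\min(S\cap(r,s])$ if $r<s$. In both cases $h_{s'}(r)\le h_s(r)$, and the open shell between $\partial B_r$ and $\partial B_{s'}$ lies in $\Omega$. By the minimum principle, $u\ge\Lambda(s)h_{s'}$ in this shell.

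Since $\Omega$ is connected, $u\not\equiv0$ on $\partial B_{s'}$, so the superharmonic function $u-\Lambda(s)h_{s'}$ is positive in the shell. Let $y\in\partial B_{s'}\setminus\Omega$, and let $e$ be the unit normal at $y$ pointing into the shell. Hopf's lemma and the first part of \eqref{neu} give
\[
\lambda_*\le\Lambda(s)<\liminf_{t\to0^+}\frac{u(y+te)}t\le\lambda .
\]
This proves the claim. From now on, $\widehat K\subset\Omega$.

\step{2}{Reduction to monotone obstacles}
Choose $r_M$ with $\psi(r_M)=M$. By the maximum principle $u\le M$, so $u=M$ on $\{|x|=r_M\}$. We treat two functions $w$ at the same time:
\begin{itemize}
\item \emph{outer case:} $w=u$ for $|x|\ge r_M$, and $w=M$ for $|x|<r_M$;
\item \emph{inner case}, considered only if $B_{r_1}\not\subset\Omega$: $w=u$ for $|x|\le r_M$, and $w=M$ for $|x|>r_M$.
\end{itemize}
In both cases $w$ is superharmonic in $D:=\{w>0\}$. Let $O$ be the largest connected rotation-invariant open set with $\widehat K\subset O\subset D$. Define $\varphi(x)=\min_{|y|=|x|}w(y)$ in $O$, and $\varphi=0$ elsewhere.

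The function $\varphi$ is continuous and radial. It is superharmonic in $O$, hence concave in the variable $\Phi(|x|)$ there, and it equals its maximum $M$ on one side of $r_M$. Thus $\varphi$ is non-increasing in $|x|$ in the outer case, non-decreasing in the inner case, and strictly monotone where $0<\varphi<M$. Since $\varphi\ge\psi$,
\begin{equation}\label{wphi}
w\ge\varphi\ \text{ in }\R^N,\qquad \Delta w=0\ \text{ in }\{w>\varphi\}.
\end{equation}
The set $\{\varphi<M\}$ is connected and contains a zero of $w$. So the strong maximum principle gives
\begin{equation}\label{top}
\{w=M\}=\{\varphi=M\}.
\end{equation}

\step{3}{Symmetrization}
Fix a hyperplane through the origin. In the outer case let $w^t$ be as above, and in the inner case put $w^t:=M-(M-w)^t$. By (S2), $w^t\ge\varphi$. Choose $a>0$ with $u>3a$ on $\widehat K$. Then $w$ is harmonic in $\{0<w<3a\}$, and $\min\{w,3a\}$ is Lipschitz by \eqref{neu}. By (S2) and (S3),
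\begin{equation}\label{Ct}
|\min\{w^t,3a\}-\min\{w,3a\}|\le Ct .
\end{equation}

For $0<\tau<a$, take a smooth $F$ with $F=0$ on $[0,\tau/2]$, $F'=1$ on $[\tau,\infty)$ and $0\le F''\le4/\tau$. Then $-\Delta F(w)=m-F''(w)|\nabla w|^2$ in $\R^N$, where $m$ is a non-negative measure concentrated on $\{w=\varphi\}$. The function $\chi_t:=F(w^t)-F(w)$ belongs to $H^1\cap C_c$ and is non-negative on $\{w=\varphi\}$. Therefore
\begin{equation}\label{conv}
\int|\nabla F(w)|^2-\int|\nabla F(w^t)|^2\le-2\int\nabla F(w)\cdot\nabla\chi_t\le2\int F''(w)|\nabla w|^2\chi_t .
\end{equation}
Equimeasurability, applied to a primitive of $F''F'$, yields
\[
\int F''(w)\chi_t\dd x=\int\!\!\int_{w(x)}^{w^t(x)}\big(F''(w(x))-F''(s)\big)F'(s)\dd s\dd x .
\]
The inner integral vanishes unless $\min\{w,w^t\}<\tau$, and it vanishes outside a fixed ball. By \eqref{Ct}, the right-hand side is thus at most $C_\tau t^2$ for small $t$.

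Let $V=\min\{(w-a)^+,a\}$ and $V_t=\min\{(w^t-a)^+,a\}$. We have $F(w)=F(\min\{w,a\})+V+(w-2a)^+$. The Dirichlet integrals of these three terms add up, and by (S1) and (S2) none of them increases when $w$ is replaced by $w^t$. Hence \eqref{Ct} and \eqref{conv} give, for small $t$,
\[
0\le\int|\nabla V|^2-\int|\nabla V_t|^2\le C_\tau t^2+\frac{Ct}\tau\int_{\{0<u<\tau\}}\big||\nabla u|^2-\lambda^2\big| ,
\]
with $C$ independent of $\tau$. Divide by $t$, let $t\to0$, and then let $\tau\to0$ along a sequence given by \eqref{neu}. It follows that (S4) applies to $V$ in the outer case and to $a-V$ in the inner case. So, on some shell contained in $\{a<w<2a\}$, the harmonic function $w$ coincides with
\[
h(x)=c_1+c_2\Phi(|x-x_0|),
\]
where $c_2<0$ in the outer case and $c_2>0$ in the inner case.

\step{4}{The boundary of $D$ is a sphere}
Let $(E,\Gamma)=(\Omega\setminus\overline{B_{r_2}},\partial B_{r_2})$ in the outer case and $(E,\Gamma)=(\Omega\cap B_{r_1},\partial B_{r_1})$ in the inner case. The function $u$ is positive and harmonic in $E$, and it vanishes on $\partial E\setminus\Gamma\neq\emptyset$. Hence every component of $E$ reaches $\Gamma$. Since $\Gamma\subset\Omega$, the set $E$ is connected.

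By analyticity $u=h$ in $E\setminus\{x_0\}$, and $x_0\notin\overline E$ because $u$ is bounded. Thus $h>0$ on $E\cup\Gamma$, and $\partial E\setminus\Gamma$ lies in the sphere $\{h=0\}=\partial B_s(x_0)$. So $E$ is the whole region between $\Gamma$ and this sphere. That is, $D=B_s(x_0)$ in the outer case and $D=\R^N\setminus\overline{B_s(x_0)}$ in the inner case.

\step{5}{The center is the origin}
Suppose that $x_0\ne0$. Let $x^*$ denote the reflection of $x$ in the hyperplane through $x_0$ orthogonal to $x_0$. Let $\Sigma$ be the open side of this hyperplane that contains the origin in the outer case, and the opposite side in the inner case. For $x\in\Sigma$ we have $|x|\ne|x^*|$ and $\varphi(x)\ge\varphi(x^*)$. Put $z(x)=w(x)-w(x^*)$.

Let $x\in\Sigma\cap D$ satisfy $z(x)\le0$ and $w(x)<M$. Then $w(x^*)>\varphi(x^*)$. Otherwise
\[
\varphi(x^*)=w(x^*)\ge w(x)\ge\varphi(x)\ge\varphi(x^*),
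\]
and $\varphi(x)=\varphi(x^*)\in(0,M)$, against strict monotonicity. By \eqref{wphi}, $z$ is superharmonic near every such $x$. Since $z$ has compact support and vanishes on $\partial(\Sigma\cap D)$, we deduce that $z\ge0$ in $\Sigma\cap D$, and then that $\{z=0,\ w<M\}$ is open in $\Sigma\cap D$. By Step 4, this set contains all points of $\Sigma\cap D$ near $\partial D$.

Now move along the line $\R x_0$ from $\partial D$ into $\Sigma\cap D$, up to the first point $y$ with $w(y)=M$. This point lies in $\Sigma$, and $z=0$ along the way. Hence $y$ and $y^*$ both belong to $\partial\{w=M\}$. By \eqref{top}, $|y|=|y^*|$, a contradiction.

Thus $x_0=0$ in both cases, and $\Omega$ is a ball or a shell centered at the origin. By uniqueness for \eqref{op}, $u$ is radial.
\end{proof}

\begin{remark}[Stability]\label{stab}
Let $u$ solve \eqref{op}, and let all limit values of $|\nabla u|$ at $\partial\Omega$ lie in $[\lambda_1,\lambda_2]$, with $\lambda_1>0$. Assume that $\overline{B_{r_2}}\subset\Omega$. By Step 1, this is automatic if $0\in K$ and $\lambda_2\le\lambda_*$. Let $B_{R_1}\subset\Omega\subset B_{R_2}$ with optimal radii. The comparison in Step 1 gives $\Lambda_-(R_1)\le\lambda_2$. We also have $u\le\Lambda_-(R_2)h_{R_2}$, and following gradient lines from points near $\partial\Omega\cap\partial B_{R_2}$ gives $\lambda_1\le\Lambda_-(R_2)$. By \eqref{mono},
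\[
(R_2/R_1)^{N-1}\le\lambda_2/\lambda_1 .
\]
This is the estimate behind \cite[Theorem 1.2]{DNS}, now without boundary regularity.
\end{remark}

\section{Proof of Theorem \ref{th2}}\label{s3}

We denote by $\rho(x)$ the distance from $x$ to the \emph{axis} $\R e_N$, and by $\theta\in[0,\pi]$ the angle between $x$ and $e_N$. Axially symmetric functions are also regarded as functions of $(\rho,x_N)$ on the meridian half-plane.

Recall that a continuous $v\ge0$, harmonic in $\{v>0\}$, is a \emph{viscosity solution} of the Bernoulli problem if the following holds. Whenever $\phi\in C^2$ vanishes at $y\in\partial\{v>0\}$ with $\nabla\phi(y)\ne0$, and $\phi^+\le v$ (respectively, $\phi^+\ge v$) near $y$, then $|\nabla\phi(y)|\le\lambda$ (respectively, $\ge\lambda$). We use two known facts.
\begin{enumerate}
\item[(F1)] (\cite[Theorem 1.1]{DS} and \cite{KN}.) There is $\eta=\eta(N)>0$ with the following property. Let $v$ be a viscosity solution in $B_r(y)$ such that, for a unit vector $e$,
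\[
\lambda((x-y)\cdot e-\eta r)^+\le v\le\lambda((x-y)\cdot e+\eta r)^+ .
\]
Then, in $B_{r/4}(y)$, the set $\{v>0\}$ is an analytic epigraph in the direction $e$, and $|\nabla v|=\lambda$ classically on its boundary.
\item[(F2)] (\cite[Lemma 11.17]{CS}.) Let $v\ge0$ be Lipschitz and harmonic in $\{v>0\}$. If a ball contained in $\{v=0\}$ touches $\partial\{v>0\}$ at $y$, with outer normal $e$, then $v(y+x)=\gamma(x\cdot e)^++o(|x|)$ for some $\gamma\ge0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $A_j=\{||x|-s_*|<jd\}$, where $d>0$ is fixed so that $\overline{A_4}\cap K=\emptyset$. Let $b>s_*$ be a radius at which $\psi$ attains its maximum over $\{|x|\ge s_*\}$. We work in $B_b$ until the last step.

By \eqref{mono}, \eqref{bal} and the strict minimality of $s_*$, we have $\Lambda_->\lambda_0$ just to the left of $s_*$ and $\Lambda_+>\lambda_0$ just to the right. So, for $\lambda>\lambda_0$ close to $\lambda_0$, we can choose $s_*-d<p_0<s_*<q_0<s_*+d$ with
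\[
\Lambda_-(p_0)>\lambda,\qquad\Lambda_+(q_0)>\lambda,\qquad p_0,q_0\to s_*\ \text{ as }\lambda\to\lambda_0 .
\]
In Steps 1--7, $\lambda$ is fixed. For $t\ge0$, set
\[
g(t)=\lambda\big(1-((1-t)^+)^4\big),\qquad f=gg',\qquad f_\eps(t)=\eps^{-1}f(t/\eps).
\]

\step{1}{Radial barriers}
For $0<\kappa<\lambda^{-2}$, let $G(t)=t$ for $t\ge1$. Continue $G$ backwards by $G''=\kappa f(G)$ until it vanishes, and by zero afterwards. It does vanish, because $(G')^2=1-\kappa(\lambda^2-g(G)^2)\ge1-\kappa\lambda^2$. The function $G$ is convex, and $t^+\le G(t)\le(t+C)^+$. For smooth $\phi$, the function $v=\eps G(\phi/\eps)$ satisfies
\begin{equation}\label{chain}
\Delta v=G'(\phi/\eps)\Delta\phi+\kappa|\nabla\phi|^2f_\eps(v)\qquad\text{in }\{v>0\}.
\end{equation}

Let $r_-<p_0$ and $r_+\in(q_0,b]$ be radii at which the maxima defining $\Lambda_-(p_0)$ and $\Lambda_+(q_0)$ are attained. Let $\ell=\max\{\ell_-,\ell_+\}$, where
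\begin{align*}
\ell_-&=\min\big\{\psi(r_-),\ \Lambda_-(p_0)\,p_0^{N-1}(\Phi(p_0)-\Phi(|x|))\big\},\\
\ell_+&=\min\big\{\psi(r_+),\ \Lambda_+(q_0)\,q_0^{N-1}(\Phi(|x|)-\Phi(q_0))\big\}.
\end{align*}
Since $\psi\le\lambda_0h_{s_*}$, the maximum principle gives $\ell\le\min\{M,\lambda_0h_{s_*}\}$. Take $\lambda<\kappa^{-1/2}<\min\{\Lambda_-(p_0),\Lambda_+(q_0)\}$ and put $\underline u=\eps G(\ell/\eps)$. For small $\eps$, by \eqref{chain}, we have $\Delta\underline u\ge f_\eps(\underline u)$ weakly off the spheres $\partial B_{r_\pm}$. On these spheres, $\underline u=\psi$.

Next, fix $\kappa'\in(0,1)$ and $\tau\in(0,1/2)$ such that $\mu:=\big(\kappa'(\lambda^2-g(2\tau)^2)\big)^{1/2}>\lambda_0$. Let $Q$ solve $Q''=\kappa'f(Q)$ with $Q(0)=2\tau$ and $Q'(0)=0$. Then $Q$ is even and convex, and $Q'(t)=\mu$ for large $t$. Put
\[
\overline u=\min\{M+1,\ \eps Q(h_{s_*}/\eps)\}.
\]
For small $\eps$, the same computation gives $\Delta\overline u\le f_\eps(\overline u)$. Moreover, $\overline u\ge2\tau\eps$, with equality on $\partial B_{s_*}$, and
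\begin{equation}\label{ubar}
\overline u\to\min\{M+1,\mu h_{s_*}\}\quad\text{uniformly in }\overline{B_b}\text{ as }\eps\to0 .
\end{equation}
Since $\underline u$ and $\psi$ vanish in a fixed neighborhood of $\partial B_{s_*}$, we get $\overline u>\max\{\underline u,\psi\}$ for small $\eps$.

\step{2}{A third solution}
Let $\mathcal C$ be the closed convex set of axially symmetric $v\in C(\overline{B_b})$ that are non-increasing in $\theta$ and satisfy $\underline u\le v\le M+1$. Fix a smooth radial $\zeta\ge0$, $\zeta\not\equiv0$, supported in $A_4\setminus\overline{A_3}$. Let $k=\sup|f_\eps'|$ and $\sigma\ge0$. Define $Tv=w$ as the solution of
\[
\min\big\{-\Delta w+kw-kv+f_\eps(v)-\sigma(x_N+b)\zeta,\ w-\psi\big\}=0\ \text{ in }B_b,\qquad w=\psi(b)\ \text{ on }\partial B_b .
\]
The map $T$ is order preserving and continuous in the uniform norm. It is compact, by the $W^{2,p}$ estimates and uniform approximation of $\psi$ by smooth obstacles. Comparing $Tv$ with its reflections in half-balls shows that $T$ preserves axial symmetry together with monotonicity in $\theta$. Comparison in the regions cut out by $\partial B_{r_\pm}$ gives $Tv\ge\underline u$ for $v\in\mathcal C$.

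The strong maximum principle shows that $Tv>0$, and that $Tv>\eps$ if $v\ge\eps$. For $\sigma=0$ it also gives $T\overline u<\overline u$ and $T(M+1)<M+1$ in $\overline{B_b}$, because these supersolutions lie strictly above $\psi$. We fix $\sigma\in(0,\eps)$ so small that these two inequalities persist.

Thus $T(\mathcal C)\subset\mathcal C$. The sets $\mathcal C_1=\{v\in\mathcal C:v<\overline u\}$ and $\mathcal C_2=\{v\in\mathcal C:v>\eps\}$ are non-empty, disjoint, convex and relatively open, and $T(\overline{\mathcal C_i})\subset\mathcal C_i$. By a linear homotopy to a constant map, the fixed point index of $T$ relative to $\mathcal C$ equals $1$ on each of $\mathcal C,\mathcal C_1,\mathcal C_2$. By additivity (see \cite{Am}), there is a fixed point
\begin{equation}\label{third}
u_\eps\in\mathcal C\setminus(\mathcal C_1\cup\mathcal C_2).
\end{equation}

In $A_4$ we have $u_\eps>0=\psi$, so $\Delta u_\eps=f_\eps(u_\eps)-\sigma(x_N+b)\zeta$ there. The function $\Xi=x_1\partial_Nu_\eps-x_N\partial_1u_\eps=-(x_1/\rho)\,\partial_\theta u_\eps$ is non-negative in $A_4\cap\{x_1>0\}$ and solves $-\Delta\Xi+f_\eps'(u_\eps)\Xi=\sigma x_1\zeta$. By the strong maximum principle,
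\begin{equation}\label{strict}
\partial_\theta u_\eps<0\quad\text{in }A_4\cap\{\rho>0\}.
\end{equation}

In $A_3$ we have $\Delta u_\eps=f_\eps(u_\eps)$, with $0\le f_\eps\le C\eps^{-1}\mathbf 1_{(0,\eps)}$ and $0<u_\eps\le M+1$. Caffarelli's interior estimate \cite{Ca} gives $|\nabla u_\eps|\le L$ in $A_2$, with $L$ independent of $\eps$ and $\lambda$. Outside $A_1$ we have $u_\eps\ge\underline u>\eps$, so $u_\eps$ solves there the obstacle problem for $-\Delta$ with a right-hand side of size $O(\eps)$. By compactness in $A_2$ and comparison outside $A_1$, we have $u_\eps\to u$ uniformly in $\overline{B_b}$ along a sequence $\eps\to0$.

The limit is non-increasing in $\theta$ and satisfies $u\ge\max\{\ell,\psi\}$. It is superharmonic in $\{u>0\}$, harmonic in $\{u>\psi\}$ and subharmonic in $A_3$. In particular $u\le M$. Since $u_\eps\notin\mathcal C_2$,
\[
\emptyset\ne Z:=\{u=0\}\subset\{p_0\le|x|\le q_0\}.
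\]

\step{3}{Equicontinuity of the $P$-function}
Let $P_\eps=|\nabla u_\eps|^2-g(u_\eps/\eps)^2$. We claim that there is a non-decreasing function $\omega$, independent of $\eps$ and with $\omega(0^+)=0$, such that
\begin{equation}\label{mod}
|P_\eps(x)-P_\eps(y)|\le\omega\big(|x-y|/\rho(x)\big)\qquad\text{for }x\in A_1\cap\{\rho>0\},\ y\in A_2 .
\end{equation}
We work in the meridian half-plane, where the equation reads
\[
\partial_{\rho\rho}u_\eps+\partial_{NN}u_\eps=f_\eps(u_\eps)-\frac{N-2}\rho\,\partial_\rho u_\eps .
\]
By \eqref{strict}, $\nabla u_\eps=|\nabla u_\eps|(\cos\vartheta,\sin\vartheta)\neq0$ for a $C^1$ function $\vartheta$ with $|\vartheta|\le2\pi$. Writing $\nabla^\perp=(-\partial_N,\partial_\rho)$, direct differentiation gives
\begin{equation}\label{ident}
\frac{\nabla P_\eps}{2|\nabla u_\eps|^2}=\nabla^\perp\vartheta-\frac{N-2}\rho\cos\vartheta\,(\cos\vartheta,\sin\vartheta).
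\end{equation}
Let $D_r$ be the disc of radius $r$ centered at $x$. Let $R=c\rho(x)$, with $c\le1/2$ fixed so small that $D_R\subset A_2$. Take a standard cut-off $\chi$ between $D_{R/2}$ and $D_R$, and multiply \eqref{ident} by $\chi^2\nabla P_\eps$. Since $\int\nabla P_\eps\cdot\nabla^\perp(\chi^2\vartheta)=0$ and $|\nabla u_\eps|\le L$, we get $\int\chi^2|\nabla P_\eps|^2\le CR^{-1}\int\chi|\nabla P_\eps|$. Hence
\begin{equation}\label{H1}
\int_{D_{R/2}}|\nabla P_\eps|^2\le C .
\end{equation}

Next, let $r\le R$, $l\ge\max_{\partial D_r}P_\eps$ and $E_l=D_r\cap\{P_\eps>l\}$. Multiply \eqref{ident} by $\nabla(P_\eps-l)^+$ and integrate over $D_r$. The term containing $\nabla^\perp\vartheta$ integrates to zero, so $\int_{E_l}|\nabla P_\eps|^2\le CR^{-1}\int_{E_l}|\nabla P_\eps|$. The planar Sobolev inequality and the Cauchy--Schwarz inequality now give
\[
(l'-l)|E_{l'}|^{1/2}\le C\int_{E_l}|\nabla P_\eps|\le CR^{-1}|E_l|\qquad(l'>l).
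\]
Stampacchia's iteration yields $\max_{\overline{D_r}}P_\eps\le\max_{\partial D_r}P_\eps+Cr/R$, and the same holds for $-P_\eps$. For small $t$, \eqref{H1} and integration in polar coordinates provide $r\in(tR,\sqrt tR)$ with $\operatorname{osc}_{\partial D_r}P_\eps\le C|\log t|^{-1/2}$. Hence $\operatorname{osc}_{D_{tR}}P_\eps\le C|\log t|^{-1/2}$. Since $P_\eps$ is uniformly bounded in $A_2$, \eqref{mod} follows.

\step{4}{The Neumann condition off the axis}
Let $x_\eps$ satisfy $u_\eps(x_\eps)\le\eps$ and $\rho(x_\eps)/\eps\to\infty$. We claim that, along a subsequence,
\begin{equation}\label{alt}
\text{either}\quad P_\eps(x_\eps)\to0,\qquad\text{or}\quad P_\eps(x_\eps)\to-\lambda^2\ \text{ and }\ u_\eps(x_\eps)/\eps\to1 .
\end{equation}
In the meridian variables, $u_\eps(x_\eps+\eps\,\cdot)/\eps$ subconverges in $C^2_{\rm loc}(\R^2)$ to a solution $U\ge0$ of $\Delta U=f(U)$ with $U(0)\le1$. By \eqref{mod}, $|\nabla U|^2-g(U)^2$ is a constant $P_0$. We have $P_0\le0$, since otherwise $U$ would become negative along a line of steepest descent.

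Suppose that $P_0<0$, so that $g(U)>0$. The positive function $\xi=-\partial_\theta u_\eps$ solves
\[
\xi_{\rho\rho}+\xi_{NN}+\frac{N-2}\rho\,\xi_\rho-\frac{N-2}{\rho^2}\,\xi=f'_\eps(u_\eps)\xi .
\]
Rescaling, normalizing at $x_\eps$ and using Harnack's inequality, we obtain a positive solution of $\Delta\xi=f'(U)\xi$ in $\R^2$. Therefore $\int(|\nabla\phi|^2+f'(U)\phi^2)\ge0$ for all $\phi\in C^1_c(\R^2)$. Since $\Delta g(U)=f'(U)g(U)+P_0\,g''(U)$, the choice $\phi=\chi g(U)$ gives
\[
\int\chi^2P_0\,g(U)g''(U)\le\lambda^2\int|\nabla\chi|^2\qquad\text{for all }\chi\in C_c^1(\R^2).
\]
The integrand on the left is non-negative, and a logarithmic cut-off shows that $g''(U)\equiv0$. So $U\ge1$, $U$ is harmonic, and $U\equiv1$. This proves \eqref{alt}.

By \eqref{mod}, we may assume that $P_\eps\to P$ locally uniformly in $A_1\cap\{\rho>0\}$. Off $Z$ we have $P=|\nabla u|^2-\lambda^2$. Let $x\in Z$ with $\rho(x)>0$. If $x$ is a subsequential limit of points of $\{u_\eps\le\eps\}$, then $P(x)\in\{0,-\lambda^2\}$ by \eqref{alt}. Otherwise the $u_\eps$ are harmonic in a fixed ball around $x$, so $u\equiv0$ and $P=-\lambda^2$ there.

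The set $Z\cap\{P=-\lambda^2\}$ is closed in $A_1\cap\{\rho>0\}$. It is also open. Indeed, near each of its points we have $P=-\lambda^2$ on $Z$, so $\nabla u\to0$ at $\partial\{u>0\}$, and Hopf's lemma forces $u\equiv0$ nearby. The meridian section of $A_1\cap\{\rho>0\}$ is connected and $u\not\equiv0$ there, so this set is empty. Thus $P=0$ on $Z\cap\{\rho>0\}$, and \eqref{mod} gives
\begin{equation}\label{grad}
\big||\nabla u(x)|^2-\lambda^2\big|\le\omega\big(|x-z|/\rho(z)\big)\qquad\text{for }z\in Z\cap\{\rho>0\},\ x\in A_1\setminus Z .
\end{equation}

\step{5}{The viscosity property, including on the axis}
Let $O\subset A_1$ be open and axially symmetric. Let $v=u$ or, if $u=0$ on $O\cap\partial B_s$ for some $s$, let $v$ be one of the two \emph{branches} $u\mathbf 1_{B_s}$ and $u\mathbf 1_{\R^N\setminus B_s}$. We show that $v$ is a viscosity solution in $O$.

Suppose first that $\phi^+$ touches $v$ from below at $y\in\partial\{v>0\}\subset Z$, with $|\nabla\phi(y)|>\lambda$. Put $\tilde\phi=(1-\delta)\phi+C\phi^2-|x-y|^2$, with $\delta$ small and $C$ large. In a small ball $\overline{B_r(y)}$ we have $\tilde\phi\le u-|x-y|^2$, $\Delta\tilde\phi>0$, and $\kappa|\nabla\tilde\phi|^2\ge1$ for some $\kappa<\lambda^{-2}$. By \eqref{chain}, the functions $\phi_t=\eps G((\tilde\phi+t)/\eps)$ are strict subsolutions where they are positive. For small $\eps$ and all $t\le r^2/2$, we have $\phi_t<u_\eps$ on $\partial B_r(y)$. For very negative $t$, we have $\phi_t=0<u_\eps$ in $\overline{B_r(y)}$. Since interior contact is impossible, increasing $t$ gives $u_\eps(y)\ge r^2/2$. This contradicts $u(y)=0$.

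Suppose now that $\phi^+$ touches $v$ from above at $y$. Then (F2) applies with $\gamma\le|\nabla\phi(y)|$, and it suffices to show that $\gamma=\lambda$. By \eqref{grad}, following gradient lines upwards, there is $\delta\in(0,1)$ such that
\begin{equation}\label{nd}
\sup_{B_t(z)}v\ge\delta t\quad\text{whenever }z\in\partial\{v>0\},\ 0<t\le\delta\rho(z),\ B_t(z)\subset O .
\end{equation}
If $\rho(y)>0$, then $\gamma>0$ by \eqref{nd}, and $\gamma=\lambda$ by \eqref{grad}.

Let $\rho(y)=0$. If $\gamma=0$, Lemma \ref{tent} below, with $a=0$ and $r$ small, gives $v\equiv0$ near $y$, which is absurd. (The zero required by the lemma is found in the touching ball.) So $\gamma>0$, and axial symmetry forces $e=\pm e_N$. Fix a small $\alpha>0$. As $t\to0$, we have $\nabla u(y+t(e_1+\alpha e))\to\gamma e$, while the segment from this point to $y+t(e_1-\alpha e)$ meets $Z$. By \eqref{grad}, $|\gamma^2-\lambda^2|\le\omega(2\alpha)$. Letting $\alpha\to0$ gives $\gamma=\lambda$.

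We record a consequence. Let $s_-=\min_Z|x|$ and $s_+=\max_Z|x|$. In the shell between $\partial B_r$ and $\partial B_{s_\pm}$, the minimum principle bounds $u$ from below by a multiple of $h_{s_\pm}$. The viscosity property then gives
\begin{equation}\label{minb}
\min_{\partial B_r}u\le\lambda h_{s_-}(r)\quad(0<r<s_-),\qquad\min_{\partial B_r}u\le\lambda h_{s_+}(r)\quad(s_+<r\le b).
\end{equation}
In particular, $\Lambda_-(s_-)\le\lambda$.

\step{6}{The set $Z$ contains no sphere centered at the origin}
Suppose otherwise, and let $p\le q$ be the smallest and largest radii of such spheres. By subharmonicity, $u=0$ for $p\le|x|\le q$. By monotonicity in $\theta$, $u(re_N)>0$ for $r\notin[p,q]$. The maximum principle gives
\[
u\le\Lambda_-(p)h_p\ \text{ in }B_p,\qquad u\le\Lambda_+(q)h_q\ \text{ in }B_b\setminus B_q .
\]
Step 5, applied to the inner branch at $pe_N$ and to the outer branch at $qe_N$, yields $\Lambda_-(p)\ge\lambda$ and $\Lambda_+(q)\ge\lambda$. The first inequality implies $p<s_*$. The second implies $q\ne s_*$ and $\Lambda_+(q)\ge\Lambda_-(s_-)\ge\Lambda_-(q)$. By \eqref{mono} and \eqref{bal}, $q>s_*$.

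Hence $u=0$ in a ball $B_r(y)$ with $y=s_*e_N$. We check that Lemma \ref{tent} applies in this ball to the subharmonic function $v=(u_\eps-\tau\eps)^+$ for small $\eps$. First, $\sup v\to0$. Next, observe that
\begin{equation}\label{low}
|\nabla u_\eps|\ge g(\tau)/2\quad\text{wherever }u_\eps\ge\tau\eps\text{ and }|P_\eps|\le g(\tau)^2/2 .
\end{equation}
Near $y+\frac r3e_1$, both $P_\eps$ and $u_\eps$ tend to zero uniformly. So $v$ vanishes at that point, since otherwise \eqref{low} would make $u_\eps$ grow by a fixed amount along a gradient line. Finally, by \eqref{alt} there is $C_0$ such that $|P_\eps(z)|\le g(\tau)^2/4$ whenever $u_\eps(z)=\tau\eps$ and $\rho(z)>C_0\eps$. By \eqref{mod} and \eqref{low}, $v$ satisfies \eqref{nd} at all such $z$, with $\delta$ independent of $\eps$.

The lemma, with $a=C_0\eps$, gives $u_\eps\le\tau\eps+C\eps^2<2\tau\eps$ in $B_{r/4}(y)$. By monotonicity in $\theta$, $u_\eps<\overline u$ in the whole shell $\{||x|-s_*|<r/4\}$. Since $u=0$ on $\partial B_{s_*}$, we also have $u\le\min\{M,\lambda_0h_{s_*}\}$. By \eqref{ubar}, $u_\eps<\overline u$ outside that shell as well, for small $\eps$. Thus $u_\eps\in\mathcal C_1$, contrary to \eqref{third}.

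It follows that $u(re_N)>0$ for all $r\in[0,b]$. By monotonicity in $\theta$, the set $\{u>0\}$ is connected.

\step{7}{Regularity off the axis}
Let $y\in\partial Z$ with $\rho(y)>0$, and let $U$ be a subsequential limit of $u(y+t\,\cdot)/t$ as $t\to0$. By \eqref{grad}, $U$ is harmonic with $|\nabla U|=\lambda$ in $\{U>0\}$. So each component of $\{U>0\}$ is a half-space on which $U$ is affine. By \eqref{nd}, the origin lies on the boundary of one of them. Hence either $U=\lambda(x\cdot e)^+$ near the origin, or $U=\lambda|x\cdot e|$.

Suppose that some blow-up is of the first kind. Since $|\nabla u|\ge\lambda/2$ in $\{u>0\}$ near $y$, the rescaled functions eventually vanish on compact subsets of the interior of $\{U=0\}$. Thus (F1) applies at a small scale. We then call $y$ \emph{regular}.

Suppose that $y$ is not regular. Then all its blow-ups are of the second kind, and axial symmetry and monotonicity in $\theta$ force $e=\pm y/|y|$. Hence $u>0$ on the ray through $y$ for $0<||x|-|y||<\delta'$, for some $\delta'>0$. By monotonicity,
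\begin{equation}\label{slit}
u(x)>0\quad\text{if }0<||x|-|y||<\delta'\text{ and }\theta(x)\le\theta(y).
\end{equation}
Let $y'$ be a point of $Z\cap\partial B_{|y|}$ with the least $\theta$. By Step 6, $\theta(y')>0$. Near $y'$, the function $u$ is positive in $\{\theta<\theta(y')\}$. By Hopf's lemma, it grows linearly from $y'$ in a direction tangent to $\partial B_{|y|}$. So $y'$ is regular, and in particular $\theta(y')<\theta(y)$. But then \eqref{slit} shows that $Z$ has empty interior near $y'$, which is impossible at a regular point. Thus every point of $\partial Z$ off the axis is regular.

\step{8}{Regularity on the axis}
We now let $\lambda\to\lambda_0$. The functions $u=u^\lambda$ are uniformly Lipschitz in $A_1$. Any subsequential limit $u^0$ is harmonic in $A_1\setminus\partial B_{s_*}$. Since $u\ge\ell$, we have $u^0\ge\lambda_0h_{s_*}$, and by \eqref{minb} equality holds somewhere on each sphere. The strong maximum principle gives
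\begin{equation}\label{vee}
u\to\lambda_0h_{s_*}\quad\text{uniformly in }A_1\text{ as }\lambda\to\lambda_0 .
\end{equation}
This limit is not harmonic in $A_1\cap\{x_N>0\}$. So, for $\lambda$ close to $\lambda_0$, $Z$ meets $\{x_N>0\}$. By monotonicity, $Z$ contains a hemisphere $\partial B_s\cap\{x_N\le0\}$ with $s\in[p_0,q_0]$.

Let $y=-s_*e_N$. By Step 5, both branches $u\mathbf 1_{B_s}$ and $u\mathbf 1_{\R^N\setminus B_s}$ are viscosity solutions in $B_r(y)$ for small $r$. By \eqref{vee}, they satisfy the flatness condition in (F1), with $e=e_N$ and $e=-e_N$ respectively, if we first fix $r$ small and then take $\lambda$ close to $\lambda_0$. So their free boundaries are analytic graphs in $B_{r/4}(y)$. By Step 6, for $\lambda$ close to $\lambda_0$ this ball contains all points of $Z$ on the axis.

The two graphs can meet on the axis only at $-se_N$. If they did, then $u(-te_N)>0$ for all $t\ne s$ close to $s$, and by monotonicity $u>0$ on the corresponding spheres $\partial B_t$. Then $Z$ would have empty interior near the hemisphere, contrary to Step 7. Hence, near each point of $\partial Z$ on the axis, $u$ coincides with one of the branches. We conclude that $\partial Z$ is an analytic hypersurface, with $\{u>0\}$ on one side and $|\nabla u|=\lambda$ on it.

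\step{9}{Conclusion}
We may assume that $\lambda<\lambda^*$. Choose $R>r_2$ with $\Lambda_-(R)=\lambda$. Extend $u$ to $\overline{B_R}\setminus B_b$ as the solution of the obstacle problem with boundary values $\psi(b)$ on $\partial B_b$ and $0$ on $\partial B_R$. In this shell, $u\le\min\{\psi(b),\lambda h_R\}$. Moreover,
\[
\psi(r)\le\lambda_0h_{s_*}(r)<\lambda h_R(r)\ \ (0<r<s_*),\qquad\psi(r)\le\psi(b)\le\lambda h_R(b)<\lambda h_R(r)\ \ (s_*\le r<b).
\]
So $\psi$ touches $\lambda h_R$ at some radius $r'\in[b,r_2]$. The minimum principle gives $u=\lambda h_R$ for $r'\le|x|\le R$, and hence $\partial_\nu u=-\lambda$ on $\partial B_R$.

By \eqref{vee}, $u\le\psi(b)$ on $\partial B_{s_*}$ for $\lambda$ close to $\lambda_0$. The maximum principle then gives $u\le\psi(b)$ on both sides of $\partial B_b$. As $u=\psi(b)$ on $\partial B_b$, the function $u$ is superharmonic across this sphere, which lies in the coincidence set. Thus $u$ solves \eqref{op} in $\Omega=B_R\setminus Z$, with $\partial_\nu u=-\lambda$ on $\partial\Omega$. The set $\Omega$ is connected, contains $K\cup\{0\}$ and has analytic boundary. It is not radial, because $Z$ is non-empty and contains no sphere centered at the origin.
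\end{proof}

It remains to prove the lemma used in Steps 5 and 6. It rules out thin tentacles along the axis.

\begin{lemma}\label{tent}
For $\delta\in(0,1)$ there are $c,C>0$, depending only on $N$ and $\delta$, with the following property. Let $y$ lie on the axis, let $a\ge0$, and let $v\ge0$ be continuous, subharmonic and axially symmetric in $O=B_r(y)$. Assume that:
\begin{enumerate}
\item[(i)] \eqref{nd} holds for those $z$ with $\rho(z)>a$;
\item[(ii)] $v$ vanishes at some point of $B_{r/2}(y)\cap\{\rho\ge r/4\}$;
\item[(iii)] $a+\sup v\le cr$.
\end{enumerate}
Then $v\le Ca^2/r$ in $B_{r/4}(y)$.
\end{lemma}

\begin{proof}
Suppose that $v\le S$ in $B_{r'}(y)$, where $S>0$, $a\le S\le cr$ and $3r/4\le r'\le r$. By (i) with $t=2S/\delta$, the set
\[
B_{r'-2S/\delta}(y)\cap\{\rho>2S/\delta^2\}
\]
does not meet $\partial\{v>0\}$. Its meridian section is connected and, for small $c$, it contains the zero given by (ii). Hence $v$ vanishes on this set. The tube $\{\rho\le2S/\delta^2\}$ occupies at most half of any ball whose radius is a large enough multiple of $S$. The sub-mean value inequality therefore gives $v\le S/2$ in $B_{r'-C_1S}(y)$, with $C_1=C_1(N,\delta)$.

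Start from $S=cr$ and $r'=r$, and repeat this step as long as $S\ge a$. The total loss of radius is at most $2C_1cr\le r/4$ for small $c$. If $a=0$, we get $v=0$ in $B_{r/2}(y)$. If $a>0$, we find that in $B_{r/2}(y)$ the function $v$ is at most $2a$ and vanishes for $\rho>4a/\delta^2$. The sub-mean value inequality on balls of radius $r/4$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s4}

\begin{proof}[Proof of Theorem \ref{th3}]
If $K$ is connected, Theorem \ref{th1} applies. Otherwise, let $(\alpha,\beta)$ be a component of $\mathcal G$. Let $J$ be the set of $r>0$ such that $\partial B_r$ lies in the interior of $K$; it is dense in $\{|x|:x\in K\}$. We can therefore choose $s_*\in(\alpha,\beta)$ close to $\beta$, and $r_-,r_+,r'\in J$ with $r'>s_*$ close to $r_2$, such that
\[
r_-<\alpha,\qquad\beta<r_+<\frac N{N-1}\,s_*,\qquad h_{r_2}(r')<h_{s_*}(r').
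\]
Take a radial $\psi\in C^\infty(\R^N)$, positive exactly in the interior of $K$, with $0\le\psi\le h_{s_*}$ and $\psi=h_{s_*}$ at the radii $r_-,r_+,r'$. Then
\[
\Lambda_-(s_*)=\Lambda_+(s_*)=1<\frac{h_{s_*}(r')}{h_{r_2}(r')}\le\lambda^* .
\]
For $s\in\mathcal G\cap(r_-,s_*)$, we have $\Lambda(s)\ge h_{s_*}(r_-)/h_s(r_-)>1$. For $s\in[s_*,\beta)$,
\[
\partial_sh_s(r_+)=\frac{N-1}s\,h_s(r_+)-1\le\frac{N-1}s\,(r_+-s)-1<0 ,
\]
so $\Lambda(s)\ge h_{s_*}(r_+)/h_s(r_+)>1$ on $(s_*,\beta)$. Thus $s_*$ is a strict local minimum point of $\Lambda$, and Theorem \ref{th2} applies with $\lambda_0=1$. This proves (i).

If $K$ has finitely many components, take $(\alpha,\beta)$ to be the outermost component of $\mathcal G$, and take $r_-$ in the innermost component of $K$. The estimates above then cover all of $\mathcal G\setminus\{s_*\}$, so $\lambda_*=1=\lambda_0$. Statement (ii) follows from Theorems \ref{th1} and \ref{th2}.
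\end{proof}

\end{document}
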